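\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp blow-up criterion and life span for the $\mu$-family]
{On the sharp blow-up criterion and the life span for the $\mu$-family of Camassa-Holm type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic equations $m_t+um_x+\lambda u_xm=0$, $m=\mu(u)-u_{xx}$, which contain the $\mu$-Camassa-Holm ($\lambda=2$) and $\mu$-Degasperis-Procesi ($\lambda=3$) equations. For every $\lambda>1$ and all data in $H^s$, $s>3/2$, the solution blows up if and only if the initial momentum changes sign. We give an explicit upper bound for the life span, prove a matching lower bound for momenta of finite type, and find the exact blow-up rate. For $|\lambda|\le1$ we identify the Sobolev spaces in which all solutions are global. For $\lambda<-1$ the outcome depends on the order of the zeros of the momentum. In particular, if the initial momentum is smooth and has only simple zeros, then blow-up occurs exactly when $|\lambda|>1$ and the momentum changes sign.
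\end{abstract}

\maketitle

\noindent{\small 2020 {\it Mathematics Subject Classification.} 35B44, 35G25, 35Q35.}

\section{Introduction}

The subject of this paper is the periodic initial-value problem
\begin{equation}\label{ivp}
\left\{
\begin{aligned}
&m_t+um_x+\lambda u_xm=0,\quad m=\mu(u)-u_{xx}, && t>0,\ x\in\Sb,\\
&u(0,x)=u_0(x), && x\in\Sb,
\end{aligned}\right.
\end{equation}
where $\Sb=\R/\mathbb Z$, $\mu(u)=\int_\Sb u\,dx$ and $\lambda\in\R$. The mean $\mu_0=\mu(u_0)$ is conserved. We write $m_0=\mu_0-u_0''$ for the initial momentum and $T$ for the life span of the strong solution.

For $\lambda=2$, \eqref{ivp} is the $\mu$CH equation of Khesin, Lenells and Misio\l ek \cite{KLM}. For $\lambda=3$ it is the $\mu$DP equation of Lenells, Misio\l ek and T\i\u{g}lay \cite{LMT}. Replacing $\mu(u)$ by $u$ turns these two integrable equations into the Camassa-Holm (CH) and Degasperis-Procesi (DP) equations. If $\mu_0=0$, then \eqref{ivp} is the generalized Proudman-Johnson equation, for which Sarria and Saxton \cite{SS1,SS2} studied blow-up and global existence by means of a representation formula.

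McKean \cite{Mc} showed that breakdown for the CH equation is decided by the sign pattern of the initial momentum; see also \cite{JNZ}. Recent papers of Liu, Luo and Yin \cite{LLY} and of Luo, Ye and Yin \cite{LYY1,LYY2} give such characterizations for the CH equation in Sobolev spaces and for the DP equation.

For the $\mu$CH and $\mu$DP equations, a momentum of one sign gives a global solution \cite{KLM,LMT}. Fu, Liu and Qu \cite{FLQ} found several sufficient conditions for blow-up in $H^s$, $s>3/2$, such as $\|u_0'\|_{L^2}>(\sqrt3/\pi)|\mu_0|$ for $\lambda=2$. They also bounded $T$ under these conditions and computed the blow-up rates; see \cite{GLZ} for related results. Preston \cite{P} then proved that, for $\lambda\in\{2,3\}$ and $u_0\in C^2$, every sign change of $m_0$ leads to blow-up. He left the other values of $\lambda$ open, because there his method needs a bound on the growth of $\int_\Sb u_x^2\,dx$.

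Our aim is to treat all real $\lambda$, and to determine the size of $T$ as well as its finiteness. Since $u(t,x)\mapsto-u(t,-x)$ preserves the equation, \emph{we assume throughout that $\mu_0\ge0$}. Put
\[
v(x)=u_0'(x)-\mu_0x,\qquad x\in\R,
\]
so that $v'=-m_0$. For $\lambda>1$ we measure the failure of $m_0\ge0$ by
\begin{equation}\label{D}
D=D(u_0)=\sup\, h\,\ell^{\lambda-1}.
\end{equation}
The supremum is taken over all $h>0$ and $0<\ell\le1$ for which there exist $x_0<x_1$ with $v\ge v(x_0)+h$ on $[x_1,x_1+\ell]$. If there are none, then $D=0$.

For every $\lambda>1$ and $u_0\in H^s$, $s>3/2$, we prove that $T<\infty$ if and only if $m_0$ changes sign, and we bound $T$ explicitly in terms of $D$ ({\bf Theorem \ref{main}}). The momentum may be a distribution here, so the criterion extends that of \cite{P} even for $\lambda=2,3$. The bound has the right order. Uniformly over momenta of a given finite type,
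\[
C^{-1}D^{-1/\lambda}\le T\le CD^{-1/\lambda}
\]
({\bf Theorem \ref{life}}). For example, if a nonnegative momentum with nondegenerate zeros is lowered by $\varepsilon$, the solution lives for a time of order $\varepsilon^{-1}$ for $\mu$CH and $\varepsilon^{-5/6}$ for $\mu$DP. We know of no earlier two-sided estimate of this kind. The blow-up rate is $-2/(\lambda-1)$ for all $\lambda>1$ ({\bf Theorem \ref{rate}}).

For $|\lambda|\le1$, all $H^s$ solutions are global if and only if $s\ge5/2-\lambda$ ({\bf Theorem \ref{middle}}). For $\lambda<-1$ the sign criterion is false in general but true for generic data, and the critical order of vanishing of $m_0$ is $|\lambda|$ ({\bf Theorem \ref{negative}}). Together these results classify smooth momenta with simple zeros for every real $\lambda$ ({\bf Corollary \ref{all}}). Some degenerate momenta remain undecided when $\lambda<-1$; see Remark \ref{open}.

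The proofs use no bound on $\int_\Sb u_x^2\,dx$. We integrate two powers of the Jacobian of the flow in time and study these integrals as functions of the Lagrangian label. Several ingredients have antecedents. Identity \eqref{logJ} is a form of Preston's conservation of angular momentum. The CH analogue of the first identity in \eqref{Zx} is used in \cite{LLY}, together with the Cauchy-Schwarz inequality, to prove wave breaking. When $\mu_0=0$, \eqref{Zx} and \eqref{zeta} amount to the formula of \cite{SS1}. The Riccati inequality in the proof of Theorem \ref{main} is the classical blow-up mechanism of Liouville's equation, and the length scale in Section 4 is modelled on Shen's auxiliary function for Schr\"odinger operators \cite{Sh}.

Section 2 contains the Lagrangian identities. Section 3 gives the blow-up scenario and the criteria in the three ranges of $\lambda$. The life span is estimated in Section 4, and the blow-up rate is computed in Section 5.

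\medskip
\noindent{\it Notation.} Functions on $\Sb$ are regarded as $1$-periodic functions on $\R$. A distribution \emph{changes sign} if it is neither nonnegative nor nonpositive. The letters $c,C$ denote positive constants that may vary from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We set $\gamma=(\lambda-1)/2$.

\section{Preliminaries}

With $A=\mu-\partial_x^2$, the equation in \eqref{ivp} is understood in the form
\[
u_t+uu_x+A^{-1}\partial_x\Big(\lambda\mu_0u+\frac{3-\lambda}2u_x^2\Big)=0 .
\]
We quote the local theory from \cite[Theorem 5.5]{LMT} and \cite[Theorem 3.1]{FLQ}.

\begin{prop}\label{local}
Let $\lambda\in\R$ and $u_0\in H^s(\Sb)$, $s>3/2$. There are a maximal $T\in(0,\infty]$ and a unique solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$, which depends continuously on $u_0$. If $T<\infty$, then $u_x$ is unbounded on $[0,T)\times\Sb$.
\end{prop}

In particular $T$ does not depend on $s$. On each compact subinterval of $[0,T)$, the solution is the uniform limit in $C^1(\Sb)$ of the smooth solutions with mollified data.

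Let $q$ be the flow, $q_t=u(t,q)$, $q(0,x)=x$. Put $J=q_x>0$ and $w=u_x(t,q)=J_t/J$, and define
\[
\sigma(t,x)=\int_0^tJ(t',x)\,dt',\qquad \tau(t,x)=\int_0^tJ(t',x)^{1-\lambda}\,dt'.
\]
Since $q(t,\cdot)$ is a diffeomorphism of the circle,
\begin{equation}\label{mass}
\int_\Sb J\,dx=1,\qquad \int_\Sb\sigma\,dx=t .
\end{equation}
For $0<t<T$ we also set
\[
Z=\frac1\tau,\qquad \zeta=-Z_t=J^{1-\lambda}Z^2,\qquad \rho=\frac{\tau_t}\tau=\frac\zeta Z,\qquad K=\frac1\tau\int_0^t\sigma\tau_t\,dt' .
\]
Integration by parts and differentiation give
\begin{equation}\label{K}
0\le K\le\sigma,\qquad \sigma-K=\frac1\tau\int_0^t\tau J\,dt',\qquad K_t=\rho(\sigma-K)\ge0 .
\end{equation}

\begin{lemma}\label{ident}
If $u_0\in H^4$, then $m(t,q)J^\lambda=m_0$ and
\begin{align}
(\log J)_x&=\mu_0\sigma-m_0\tau,\label{logJ}\\
\sigma_x&=\tfrac12\mu_0\sigma^2-m_0\tau(\sigma-K),\label{sigmax}\\
(\log\tau)_x&=\gamma m_0\tau-2\gamma\mu_0K.\label{taux}
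\end{align}
For any $u_0\in H^s$, $s>3/2$, the functions $Z-\gamma v$, $\log\zeta$ and
\begin{equation}\label{g}
g:=\gamma w+\rho=-\tfrac12(\log\zeta)_t
\end{equation}
are $C^1$ in $x$, and
\begin{gather}
(Z-\gamma v)_x=2\gamma\mu_0KZ,\qquad(\log\zeta)_x=2\gamma\mu_0(2K-\sigma),\label{Zx}\\
g_x=\gamma\mu_0\big(J-2\rho(\sigma-K)\big).\label{gx}
\end{gather}
If moreover $\lambda\ne1$, then
\begin{equation}\label{zeta}
e^{-2|\gamma|\mu_0t}\le\zeta(t,x)\Big(\int_\Sb Z(t,y)^{1/\gamma}dy\Big)^{-2\gamma}\le e^{2|\gamma|\mu_0t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0\in H^4$. By \eqref{ivp}, $m(t,q)J^\lambda$ is constant in time. Hence
\begin{equation}\label{wx}
(\log J)_{tx}=w_x=(\mu_0-m(t,q))J=\mu_0J-m_0J^{1-\lambda},
\end{equation}
and \eqref{logJ} follows. Multiply \eqref{logJ} by $J=\sigma_t$, or by $(1-\lambda)J^{1-\lambda}=-2\gamma\tau_t$, and integrate in time. This gives \eqref{sigmax} and \eqref{taux}. The first identity in \eqref{Zx} is \eqref{taux} multiplied by $-Z$. The second follows from $\log\zeta=-2\gamma\log J-2\log\tau$, and its time derivative is \eqref{gx}.

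After integration in $x$, the identities \eqref{Zx} and \eqref{gx} involve only quantities that converge locally uniformly on $(0,T)\times\R$ when $u_0$ is approximated by its mollifications. They therefore hold for all $s>3/2$.

Finally $J=Z^{1/\gamma}\zeta^{-1/(2\gamma)}$. By \eqref{mass} and the mean value theorem, the middle expression in \eqref{zeta} equals $1$ at some point. By \eqref{Zx}, \eqref{K} and \eqref{mass}, the oscillation of $\log\zeta(t,\cdot)$ is at most $2|\gamma|\mu_0t$.
\end{proof}

The next lemma is the energy balance of the hyperbolic equation \eqref{wx}. It carries upper bounds from right to left, with an error that does not depend on time.

\begin{lemma}\label{flux}
Let $\lambda\ne0,1$ and $u_0\in H^4$, and put $S=\mu_0\sigma+m_0\tau/(\lambda-1)$. Then
\begin{equation}\label{Sx}
S_x=\frac12\big((\log J)_x\big)^2+\frac{m_0'\tau}{\lambda-1}.
\end{equation}
On the set where $m_0>0$,
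\begin{equation}\label{Px}
\big(m_0^{-1/\lambda}S\big)_x\ge-\frac1{2\lambda^2}\Big(\frac{m_0'}{m_0}\Big)^2m_0^{-1/\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\log J$. By \eqref{wx}, $S_{tx}=\phi_x\phi_{tx}+m_0'J^{1-\lambda}/(\lambda-1)$, which integrates to \eqref{Sx}. Put $\kappa=m_0'/(\lambda m_0)$. By \eqref{logJ}, the last term of \eqref{Sx} equals $\kappa(S-\phi_x)$. Thus $S_x-\kappa S=\frac12\phi_x^2-\kappa\phi_x\ge-\frac12\kappa^2$, which is \eqref{Px}.
\end{proof}

We also need the global existence result of \cite{KLM,LMT} at low regularity.

\begin{lemma}\label{onesign}
Let $\lambda\in\R$ and $u_0\in H^s$, $s>3/2$. If $m_0$ does not change sign, then $T=\infty$.
\end{lemma}

\begin{proof}
The mean of $m_0$ is $\mu_0\ge0$, so $m_0\ge0$. Mollify with a nonnegative kernel. The resulting solutions have $m\ge0$, that is, $u_{xx}\le\mu_0$. Since $u_x$ is periodic and vanishes somewhere, $|u_x|\le\mu_0$. This bound passes to the limit, and Proposition \ref{local} applies.
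\end{proof}

\section{Blow-up solutions}

We first show that a singularity can form only through the divergence of $\tau$.

\begin{theorem}\label{scenario}
Let $\lambda\ne1$, $u_0\in H^s$, $s>3/2$, and $T<\infty$. As $t\uparrow T$, $Z(t,\cdot)$ decreases to a continuous function $Z_T\ge0$, and the set $\Sigma=\{Z_T=0\}$ is neither empty nor all of $\Sb$.

If $m_0$ is continuous and $x_*\in\Sigma$, then there is no $r>0$ such that $\gamma m_0>0$ on $(x_*,x_*+r)$ or $\gamma m_0<0$ on $(x_*-r,x_*)$. In particular $m_0(x_*)=0$.
\end{theorem}

\begin{proof}
By \eqref{mass} and \eqref{K}, $K$ increases to a function $K_T\in L^1(\Sb)$. Dominated convergence in the integrated form of \eqref{Zx} shows that $Z_T-\gamma v$ is locally absolutely continuous, with
\begin{equation}\label{ZT}
(Z_T-\gamma v)'=2\gamma\mu_0K_TZ_T .
\end{equation}
If $Z_T\equiv0$, then $v$ is constant. This gives $m_0=0$ and $u\equiv0$, contrary to $T<\infty$.

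If $\Sigma$ is empty, then $Z\asymp1$ on $[T/2,T)\times\Sb$. By \eqref{zeta}, $\rho$ is bounded there, and by \eqref{gx} so is $\int_\Sb|g_x|\,dx$. Hence the oscillation of $w=(g-\rho)/\gamma$ is bounded. Since $w(t,\cdot)$ vanishes somewhere, this contradicts Proposition \ref{local}.

If $m_0$ is continuous and $x_*\in\Sigma$, then \eqref{ZT} gives
\[
Z_T(x)=-\int_{x_*}^x\gamma m_0(y)\exp\Big(2\gamma\mu_0\int_y^xK_T\Big)dy .
\]
The last assertions follow from $Z_T\ge0$.
\end{proof}

\subsection{Blow-up for $\lambda>1$}

\begin{theorem}\label{main}
Let $\lambda>1$ and $u_0\in H^s(\Sb)$, $s>3/2$. Then $T<\infty$ if and only if $m_0$ changes sign. In that case $D>0$ and
\begin{equation}\label{upper}
T\le\min\left\{\frac2{(\lambda-1)D},\ \Big(\frac2{\mu_0}\Big)^{1-1/\lambda}\Big(\frac2{(\lambda-1)D}\Big)^{1/\lambda}\right\},
\end{equation}
where $2/\mu_0=\infty$ if $\mu_0=0$.
\end{theorem}

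\begin{proof}
By Lemma \ref{onesign} we may assume that $m_0$ changes sign. Then the continuous function $v$ is not nonincreasing, so $D>0$. Take $h,\ell,x_0,x_1$ as in \eqref{D}, let $I=[x_1,x_1+\ell]$, and put
\[
G(t,x)=Z(t,x)-\gamma\big(v(x)-v(x_0)-h\big).
\]
By \eqref{Zx}, $G$ is nondecreasing in $x$. Also $G(t,x_0)>\gamma h$, and $v\ge v(x_0)+h$ on $I$. Therefore
\[
\gamma h<G\le Z\qquad\text{on }(0,T)\times I.
\]
On this set define a modified Jacobian and its time integral by
\[
\tilde J=\Big(\frac{G^2}\zeta\Big)^{1/(2\gamma)}=J\Big(\frac GZ\Big)^{1/\gamma}\le J,\qquad \tilde\sigma=\int_0^t\tilde J\,dt'\le\sigma .
\]
We have $\tilde J^{1-\lambda}=\zeta/G^2=(1/G)_t$, and $G\to\infty$ as $t\downarrow0$. Hence
\begin{equation}\label{left}
\int_0^t\tilde J(t',x_1)^{1-\lambda}dt'=\frac1{G(t,x_1)}<\frac1{\gamma h}.
\end{equation}

By \eqref{Zx}, $\tilde J$ is $C^1$ in $x$, and
\[
(\log\tilde J)_x=\mu_0\sigma+2\mu_0K\Big(\frac ZG-1\Big)\ge\mu_0\tilde\sigma .
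\]
Both $\tilde J$ and $\tilde J_x$ stay bounded as $t\downarrow0$, since $Z/G\to1$ uniformly on $I$. Multiplying by $\tilde J$ and integrating in time, we obtain
\[
\tilde\sigma_x\ge\tfrac12\mu_0\tilde\sigma^2\qquad\text{on }I.
\]
In particular $\tilde\sigma$ is nondecreasing on $I$, so $\ell\tilde\sigma(t,x_1)\le\int_I\sigma\,dx\le t$. Moreover $(1/\tilde\sigma)_x\le-\mu_0/2$ and $1/\tilde\sigma>0$, so $1/\tilde\sigma(t,x_1)\ge\mu_0\ell/2$. Thus
\begin{equation}\label{right}
\int_0^t\tilde J(t',x_1)\,dt'\le\frac1\ell\min\Big\{t,\frac2{\mu_0}\Big\}.
\end{equation}

H\"older's inequality, \eqref{left} and \eqref{right} give, for every $t<T$,
\[
t^\lambda\le\Big(\int_0^t\tilde J(t',x_1)\,dt'\Big)^{\lambda-1}\int_0^t\tilde J(t',x_1)^{1-\lambda}dt'
\le\frac{\min\{t,2/\mu_0\}^{\lambda-1}}{\gamma h\ell^{\lambda-1}} .
\]
Optimizing over $h$ and $\ell$ proves \eqref{upper}.
\end{proof}

\begin{remark}
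The constant in the first bound of \eqref{upper} is best possible. Let $\mu_0=0$, $H=\max v-\min v$ and $z(t)=\min_xZ(t,x)$. Then \eqref{Zx} gives $Z=z+\gamma(v-\min v)$, and \eqref{zeta} gives $-z'\le(z+\gamma H)^2$. Since $z$ decreases from $\infty$ to $0$, we get $T\ge1/(\gamma H)$. If $v$ equals its maximum outside a short interval, then $D/H$ is close to $1$.
\end{remark}

\begin{remark}
The derivative of the Green's function of $A$ is $x-\frac12$ on $(0,1)$. Hence $m_0\ge0$ implies $\|u_0'\|_{L^2}\le\mu_0/\sqrt{12}$. The constant $\sqrt3/\pi$ in \cite[Theorem 3.3]{FLQ} can therefore be replaced by $1/\sqrt{12}$, for every $\lambda>1$. Smooth nonnegative momenta close to a point mass show that no smaller constant works. For $\lambda=2,3$ and $C^2$ data this also follows from \cite{P}.
\end{remark}

\subsection{Global existence for $|\lambda|\le1$}

For $\lambda<1$ we write $p=1-\lambda=-2\gamma>0$. The following lemma says that $v$ cannot be too flat at a point of $\Sigma$.

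\begin{lemma}\label{flat}
Let $\lambda<1$, $u_0\in H^s$, $s>3/2$, $T<\infty$ and $x_*\in\Sigma$. Then there is no constant $C$ such that
\begin{equation}\label{osgood}
|v(x)-v(x_*)|\le C|x-x_*|^p\log\frac1{|x-x_*|}\qquad\text{for all $x$ near }x_*.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{osgood}. Let $z(t)=Z(t,x_*)$, which tends to $0$ as $t\uparrow T$. For $t$ near $T$ define $r$ by $r^p=z/\log(1/z)$. By \eqref{Zx}, Gronwall's inequality and $\int_\Sb K\,dx\le T$,
\[
Z(t,x)\le e^{p\mu_0T}\big(z+Cr^p\log(1/r)\big)\le Cz\qquad\text{for }|x-x_*|\le r.
\]
Then \eqref{zeta} gives
\[
-z'\le C\Big(\int_\Sb Z^{-2/p}dx\Big)^{-p}\le C\big(rz^{-2/p}\big)^{-p}=Cz\log(1/z).
\]
So $\log\log(1/z)$ stays bounded as $t\uparrow T$, which is a contradiction.
\end{proof}

\begin{theorem}\label{middle}
Let $-1\le\lambda\le1$ and $s>3/2$. The solution of \eqref{ivp} is global for every $u_0\in H^s(\Sb)$ if and only if $s\ge5/2-\lambda$.
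\end{theorem}

\begin{proof}
Let $\lambda=1$. By \eqref{wx} and approximation, $w-\mu_0q-v$ is independent of $x$. So the oscillation of $w$ is bounded uniformly in time, and $T=\infty$.

Now let $0<p\le2$ and $s\ge3/2+p$. Suppose that $T<\infty$, and take $x_*\in\Sigma$. For $0<\alpha\le1$, a function in $H^{1/2+\alpha}$ has modulus of continuity $O(r^\alpha\log(1/r))$. If $p\le1$, we apply this to $u_0'$ with $\alpha=p$ and obtain \eqref{osgood}. If $p>1$, we apply it to $m_0$ with $\alpha=p-1$. Since $m_0(x_*)=0$ by Theorem \ref{scenario}, integration again gives \eqref{osgood}. Both cases contradict Lemma \ref{flat}.

For the converse we use data of the kind studied in \cite{SS2}. Let $s-3/2<\beta<p$, and define $u_0\in H^s$ by $\mu_0=0$ and $u_0'=c_\beta-|\sin\pi x|^\beta$, where $c_\beta$ is the mean of $|\sin\pi x|^\beta$. By \eqref{Zx}, $Z=z(t)+\frac p2|\sin\pi x|^\beta$ with $z>0$. Choose $\theta\in(0,1)$ with $(2-\theta)\beta<p$. By \eqref{zeta},
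\[
-z'=\Big(\int_\Sb Z^{-2/p}dx\Big)^{-p}\ge cz^\theta\Big(\int_\Sb|\sin\pi x|^{-(2-\theta)\beta/p}dx\Big)^{-p}.
\]
The last integral is finite. Hence $z$ cannot stay positive for all time, and $T<\infty$.
\end{proof}

\begin{remark}
For $\lambda=1/2$ the threshold is $s=2$. The global existence statement in \cite[Remark 3.1]{FLQ} should thus be restricted to $s\ge2$.
\end{remark}

\subsection{Blow-up for $\lambda<-1$}

We call a zero of $m_0$ \emph{rising} if $m_0$ is negative immediately to its left and positive immediately to its right. This notion is invariant under the reflection used to make $\mu_0\ge0$.

\begin{theorem}\label{negative}
Let $\lambda<-1$ and $u_0\in C^\infty(\Sb)$, and suppose that all zeros of $m_0$ have finite order.
\begin{enumerate}
\item[(i)] If every rising zero has order at least $|\lambda|$, then $T=\infty$.
\item[(ii)] If $m_0$ changes sign, all its zeros have odd order, and every rising zero has order less than $|\lambda|$, then $T<\infty$.
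\end{enumerate}
\end{theorem}

\begin{proof}
Here $p=|\lambda|+1>2$.

(i) Suppose that $T<\infty$ and take $x_*\in\Sigma$. By Theorem \ref{scenario}, $x_*$ is a rising zero. Hence $|v(x)-v(x_*)|\le C|x-x_*|^p$ near $x_*$, contrary to Lemma \ref{flat}.

(ii) We bound $Z$ from below with constants independent of $t\in(0,T)$. The circle is a finite union of intervals $[a,a']$ between consecutive rising zeros. Each contains a point $b$ such that $m_0>0$ on $(a,b)$ and $m_0<0$ on $(b,a')$. Let $k$ and $k'$ be the orders of the zeros $a$ and $a'$. The first identity in \eqref{Zx} reads
\begin{equation}\label{Zneg}
Z_x=\frac p2m_0-p\mu_0KZ .
\end{equation}
Thus $Z(t,x)\ge-\frac p2\int_x^{a'}m_0$ for all $x\le a'$. Consequently there is $b'\in(a,b)$, independent of $t$, such that
\begin{equation}\label{Zright}
Z(t,x)\ge c(a'-x)^{k'+1}\qquad\text{on }[b',a'].
\end{equation}

By \eqref{sigmax}, $\sigma_x\ge\mu_0\sigma^2/2$ on $[b,a']$, so $\mu_0\sigma(t,b)\le2/(a'-b)$. On $[b',b]$, \eqref{sigmax} and \eqref{Zright} give $\sigma_x\ge-m_0\tau\sigma\ge-C\sigma$. Hence the function $S=\mu_0\sigma-m_0\tau/p$ of Lemma \ref{flux} satisfies
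\[
S(t,b')\le\mu_0\sigma(t,b')\le C .
\]

On $(a,b']$ we have $m_0\asymp(x-a)^k$ and $|m_0'|/m_0\le C/(x-a)$. Put $r=k/|\lambda|<1$. Integrating \eqref{Px} from $x$ to $b'$ gives
\[
m_0(x)^{1/|\lambda|}S(t,x)\le C+C\int_x^{b'}(y-a)^{r-2}dy\le C(x-a)^{r-1}.
\]
So $pS\le B/(x-a)$ on $(a,b']$ for some constant $B>0$. Using $K\le\sigma$ in \eqref{Zneg}, we find
\[
Z_x\ge\frac p2m_0-p\mu_0\sigma Z=\Big(\frac p2-1\Big)m_0-pSZ\ge\Big(\frac p2-1\Big)m_0-\frac{BZ}{x-a}.
\]
Since $p>2$, it follows that $\big((x-a)^BZ\big)_x\ge c(x-a)^{B+k}$. Therefore
\begin{equation}\label{Zleft}
Z(t,x)\ge c(x-a)^{k+1}\qquad\text{on }[a,b'].
\end{equation}

Both $k+1$ and $k'+1$ are less than $p$. So \eqref{Zright} and \eqref{Zleft} show that $\int_\Sb\tau^{1/p}dx\le C$. By \eqref{mass} and H\"older's inequality in time,
\[
t=\int_\Sb\sigma\,dx\le t^{1-1/p}\int_\Sb\tau^{1/p}dx\le Ct^{1-1/p}\qquad(0<t<T).
\]
Hence $T\le C^p$.
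\end{proof}

Theorems \ref{main}, \ref{middle} and \ref{negative} together cover an open dense set of smooth data for every $\lambda$.

\begin{corollary}\label{all}
Let $\lambda\in\R$ and $u_0\in C^\infty(\Sb)$, and suppose that all zeros of $m_0$ are simple. Then $T<\infty$ if and only if $|\lambda|>1$ and $m_0$ changes sign.
\end{corollary}

\begin{remark}\label{open}
By Theorem \ref{negative}(i), the hypothesis on the zeros cannot be dropped for any $\lambda<-1$. In that range we do not decide the sign-changing momenta that satisfy neither (i) nor (ii). An example is a momentum with one rising zero of order below $|\lambda|$ and another of order at least $|\lambda|$.
\end{remark}

\section{Blow-up time}

In this section $\lambda>1$. Given an integer $n\ge1$ and $\Lambda\ge1$, we say that $m_0\in C^{n+1}(\Sb)$ is \emph{of type} $(n,\Lambda)$ if
\[
\max_{0\le j\le n+1}|m_0^{(j)}(x)|\le\Lambda\quad\text{and}\quad\max_{0\le j\le n}|m_0^{(j)}(x)|\ge\Lambda^{-1}\qquad\text{for all }x\in\Sb.
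\]
A smooth function with no zero of infinite order has, for some $n$ and $\Lambda$, a $C^{n+1}$ neighborhood of functions of this type.

\begin{theorem}\label{life}
Let $\lambda>1$. There is $C=C(\lambda,n,\Lambda)$ such that, for every sign-changing $m_0$ of type $(n,\Lambda)$,
\[
C^{-1}D^{-1/\lambda}\le T\le CD^{-1/\lambda}.
\]
\end{theorem}

Until the end of the proof, constants depend only on $\lambda,n,\Lambda$ unless otherwise indicated. For a compact interval $Q$ we write $\|f\|_Q=\max_Q|f|$.

\begin{lemma}\label{poly}
There is $r_0\in(0,1)$ such that, for $m_0$ of type $(n,\Lambda)$ and intervals $Q'\subset Q$ with $|Q|\le r_0$,
\begin{equation}\label{markov}
\|m_0\|_Q\ge c|Q|^n,\qquad \|m_0'\|_Q\le\frac{C\|m_0\|_Q}{|Q|},\qquad \|m_0\|_{Q'}\ge c\Big(\frac{|Q'|}{|Q|}\Big)^n\|m_0\|_Q .
\end{equation}
If $m_0(x_*)=0$, then $[x_*,x_*+r_0]$ is a union of at most $n$ intervals on which $m_0$ is monotone.
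\end{lemma}

\begin{proof}
For $y\in Q$ put $W=\sum_{j\le n}|m_0^{(j)}(y)||Q|^j\ge|Q|^n/\Lambda$. The Taylor polynomial of degree $n$ at $y$ has maximum modulus comparable to $W$ on $Q$, and the remainder is at most $\Lambda|Q|^{n+1}$. So $\|m_0\|_Q\asymp W$ if $r_0$ is small. Likewise $|Q|\|m_0'\|_Q\le CW$. This gives \eqref{markov}, where for the third inequality we take $y\in Q'$.

If $m_0(x_*)=0$ and $r_0<\Lambda^{-2}$, then some $m_0^{(j)}$ with $1\le j\le n$ has no zero in $[x_*,x_*+r_0]$. By Rolle's theorem, $m_0'$ has at most $n-1$ zeros there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
\emph{Step 1. Reductions and the upper bound.} The definition \eqref{D} gives
\begin{equation}\label{dip}
m_0\le-\omega<0\ \text{ on an interval of length }2\ell\quad\Longrightarrow\quad D\ge\omega\ell^\lambda .
\end{equation}
Since $|m_0'|\le\Lambda$, it follows that $\min m_0\ge-CD^{1/(\lambda+1)}$. By \eqref{markov}, there are constants $d,c_0>0$ such that every interval of length $r_0$ contains a subinterval of length $2d$ on which $|m_0|\ge c_0$.

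If $D$ is below a suitable constant, we conclude that $m_0\ge c_0$ on these subintervals and that $\mu_0=\int_\Sb m_0\,dx\ge c$. The second bound in \eqref{upper} then gives $T\le CD^{-1/\lambda}$. For larger $D$ the first bound in \eqref{upper} gives the same conclusion.

Next, $\|u_x(t)\|_{L^\infty}\le2\|m(t)\|_{L^\infty}\le2\Lambda\exp\big(\lambda\int_0^t\|u_x\|_{L^\infty}dt'\big)$, so $T\ge1/(2\lambda\Lambda)$. It therefore suffices to prove the lower bound when $D$ is below any fixed constant. Let $\nu>0$ be a small constant, to be chosen in Step 5, and put
\[
N=(\nu/D)^{1/\lambda}.
\]
We may assume that $N$ is larger than any given constant. We suppose that $T\le N$ and derive a contradiction. Fix $x_*\in\Sigma$. By Theorem \ref{scenario}, $m_0(x_*)=0$ and $\tau(t,x_*)\to\infty$ as $t\uparrow T$.

\smallskip
\emph{Step 2. A local scale.} Define $\delta(x)>0$ and $M(x)$ by
\[
M(x)=\|m_0\|_{[x-\delta(x),x+\delta(x)]}=(N\delta(x))^{-\lambda}.
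\]
By monotonicity in $\delta$ there is a unique solution. By \eqref{markov}, $\delta\le r_0/2$ for large $N$. Inclusion of intervals shows that $\delta(y)\le\delta(x)+|x-y|$. Hence
\begin{equation}\label{slow}
\delta(y)\asymp\delta(x),\quad M(y)\asymp M(x)\qquad\text{if }|y-x|\le\delta(x)/2 .
\end{equation}

Suppose that $m_0(x)=-\omega M(x)$ with $0<\omega\le1$. By \eqref{markov}, $m_0\le-\omega M(x)/2$ within distance $c\omega\delta(x)$ of $x$. So \eqref{dip} gives $D\ge c\omega^{\lambda+1}N^{-\lambda}$. This proves that
\begin{equation}\label{eta}
m_0\ge-\eta M\quad\text{on }\Sb,\qquad\text{where }\eta=C\nu^{1/(\lambda+1)}.
\end{equation}
We take $\nu$ small enough that $\eta\le1$. Now fix $t\in(0,T)$ and set
\[
F(x)=\delta(x)\big(\mu_0\sigma(t,x)+M(x)\tau(t,x)\big).
\]
We shall bound $F(x_*)$ independently of $t$.

\smallskip
\emph{Step 3. There are a constant $L_0$, independent of $\nu$, and a point $y\in[x_*,x_*+r_0]$ with $F(y)\le L_0$.} Take $[b,b+2d]\subset[x_*,x_*+r_0]$ on which $m_0\ge c_0$. By \eqref{mass}, the closed set
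\[
E=\{x\in[b,b+d]:\ \sigma(t,x)\le2t/d\}
\]
has measure at least $d/2$. We claim that $\tau\le C(1+t)$ at some $y\in E$.

Let $b'=\min E$. We may assume that $\tau(t,b')>1$. Put $\Phi(x)=\gamma\int_{b'}^xm_0\tau$. By \eqref{taux} and \eqref{mass}, $\log\tau\ge\Phi-2\gamma\mu_0t$ on $[b',b+2d]$. Thus
\[
-(e^{-\Phi})'=\gamma m_0\tau e^{-\Phi}\ge ce^{-Ct}.
\]
Integration over $[b+d,b+2d]$ gives $\Phi(b+d)\le C(1+t)$. Hence $\int_E\tau\,dx\le C(1+t)$, which proves the claim.

At this point $y$ we have $c_0\le M\le\Lambda$, so $\delta\le C/N$. As $1+t\le2N$, we get $F(y)\le L_0$.

\smallskip
\emph{Step 4. Crossing an interval of monotonicity.} We prove the following statement.
\begin{quote}
For each $L\ge1$ there are $L'\ge L$ and $\eta_L>0$ such that, if $\eta\le\eta_L$, $m_0$ is monotone on $[\alpha,\beta]\subset[x_*,x_*+r_0]$, and $F(\beta)\le L$, then $F(\alpha)\le L'$.
\end{quote}
Let $a\in\{\alpha,\beta\}$ be the endpoint at which $m_0$ is smallest. For $\theta\in(0,1/2]$, split $[\alpha,\beta]$ into the intervals
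\[
\Gamma=\{x:|x-a|\le\theta\delta(a)\},\qquad\Omega=\{x:|x-a|\ge\theta\delta(a)\}.
\]
The second may be empty.

For $x\in\Omega$ we have $\delta(x)\le\delta(a)+|x-a|\le2|x-a|/\theta$. So the interval $Q'$ of length $\theta\delta(x)/2$ that starts at $x$ and points toward $a$ lies in $[\alpha,\beta]$. On $Q'$, \eqref{slow}, \eqref{eta} and monotonicity give $-C\eta M(x)\le m_0\le m_0(x)$. On the other hand $\|m_0\|_{Q'}\ge c\theta^nM(x)$ by \eqref{markov}. If $\eta/\theta^n$ is small enough, it follows that
\begin{equation}\label{comp}
c\theta^nM\le m_0\le M\qquad\text{on }\Omega .
\end{equation}
Apply this at the point of $\Omega$ nearest to $a$. By monotonicity, \eqref{slow} and \eqref{eta}, and again for small $\eta/\theta^n$,
\[
m_0(x)\ge c\theta^nM(a)\ge-m_0(a)\qquad(x\in\Omega).
\]
Hence $m_0(x)$ is the maximum of $|m_0|$ between $a$ and $x$, and \eqref{markov} gives $|m_0'(x)|\le Cm_0(x)/|x-a|$. Therefore
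\[
\int_\Omega\Big(\frac{m_0'}{m_0}\Big)^2m_0^{-1/\lambda}dx\le C_\theta\frac{M(a)^{-1/\lambda}}{\delta(a)}=C_\theta N .
\]
By \eqref{comp}, $m_0^{-1/\lambda}S\asymp NF$ on $\Omega$, with constants depending on $\theta$. So \eqref{Px} yields
\begin{equation}\label{far}
F(x)\le C_\theta\big(F(x')+1\big)\qquad\text{for }x\le x'\text{ in }\Omega .
\end{equation}

On $\Gamma$ we use the rescaled quantities
\[
\xi=\frac{x-a}{\delta(a)},\qquad X=\mu_0\delta(a)\sigma,\qquad Y=\delta(a)M(a)\tau,\qquad f=\frac{m_0}{M(a)}.
\]
Here $|\xi|\le\theta$, $-\eta\le f\le1$, and $F\asymp X+Y$ by \eqref{slow}. From \eqref{sigmax}, \eqref{taux} and $0\le K\le\sigma$ we get
\begin{equation}\label{near}
|(X+Y)_\xi|\le C(X+Y)^2,\qquad(\log Y)_\xi\ge-\gamma\eta Y-2\gamma X .
\end{equation}

Suppose that $a=\beta$. Choose $\theta=c/L$ with $c$ small. The first inequality in \eqref{near} gives $F\le CL$ on $\Gamma$. Either $\alpha\in\Gamma$, or \eqref{far} bounds $F(\alpha)$.

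Suppose that $a=\alpha$. Choose $\theta=1/2$. The right endpoint of $\Gamma$ equals $\beta$ or lies in $\Omega$. By \eqref{far}, $X+Y\le B:=CL$ at that point, where we may take $B\ge1$. Since $m_0'\ge0$, \eqref{Sx} shows that $\delta(a)S=X+fY/(2\gamma)$ is nondecreasing. Together with \eqref{near}, this gives
\[
X\le CB+\frac{\eta Y}{2\gamma},\qquad(\log Y)_\xi\ge-CB-(\gamma+1)\eta Y\qquad\text{on }\Gamma .
\]
Moving left from the right endpoint of $\Gamma$, we obtain $Y\le Be^{CB}$ for as long as $\eta Y\le1$. If $\eta Be^{CB}<1$, continuity shows that this bound holds on all of $\Gamma$. So $F(\alpha)$ is bounded in terms of $L$, and the statement is proved.

\smallskip
\emph{Step 5. Conclusion.} Starting from $L_0\ge1$, let $L_{j+1}=L_j'$. Choose $\nu$ so that $\eta\le\eta_{L_j}$ for all $0\le j<n$. By Lemma \ref{poly}, at most $n$ applications of Step 4 lead from the point $y$ of Step 3 to $x_*$. Thus $F(x_*)\le L_n$ for every $t<T$. This contradicts $\tau(t,x_*)\to\infty$. Hence $T>N=(\nu/D)^{1/\lambda}$.
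\end{proof}

\begin{corollary}\label{threshold}
Let $\lambda>1$, and let $u_*\in C^\infty(\Sb)$ have momentum $m_*\ge0$. Suppose that $m_*$ has zeros, all of finite order, and let $n$ be the largest order. Then the solution with initial value $u_*-\varepsilon$ satisfies
\[
T\asymp\varepsilon^{-\frac1\lambda-\frac1n}\qquad\text{as }\varepsilon\downarrow0 .
\]
\end{corollary}

\begin{proof}
For small $\varepsilon$ the momenta $m_*-\varepsilon$ have positive mean and a common type $(n,\Lambda)$. So it suffices to show that $D\asymp\varepsilon^{1+\lambda/n}$. The lower bound is \eqref{dip}, applied near a zero of order $n$. For the upper bound take $h,\ell,x_0,x_1$ as in \eqref{D} and put $R=x_1+\ell-x_0$. Then
\[
0<h\le\varepsilon R-\int_{x_0}^{x_0+R}m_*\,dx\le\varepsilon R-c\min\{R^{n+1},R\}.
\]
Hence $R\le C\varepsilon^{1/n}$ and $h\ell^{\lambda-1}\le\varepsilon R^\lambda\le C\varepsilon^{1+\lambda/n}$.
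\end{proof}

\begin{remark}
Bounds on the derivatives of $m_0$ alone do not suffice for the lower bound in Theorem \ref{life}. Let $m_*\ge0$ be smooth, zero on $[x_0,a]$ and positive immediately to the right of $a$. Let $x_0<x_1<a$, and let $f\ge0$ be a smooth bump supported in $(x_0,x_1)$. For $m_0=m_*-\varepsilon f$ we have $D\asymp\varepsilon$, but we claim that $T=o(\varepsilon^{-1/\lambda})$.

Consider first the global solution with $\varepsilon=0$. If $\sigma(t,a)$ were bounded, then by \eqref{sigmax} $\sigma$ would be bounded on a right neighborhood of $a$. H\"older's inequality would give $\tau\ge ct^\lambda$ there. This is impossible, since $\int_\Sb m_*\tau\,dx=\mu_0t$ by \eqref{logJ}. So $\sigma(t,a)\to\infty$, and \eqref{sigmax} gives $\mu_0\sigma(t,x)\uparrow2/(a-x)$ on $[x_0,a)$. By \eqref{logJ}, $J$ increases in $x$ on $[x_0,a]$, and
\[
R(t):=\int_{x_1}^a\frac{J(t,x)}{J(t,x_1)}\,dx\to\infty\qquad\text{as }t\to\infty .
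\]

Now fix $t_0$. For the perturbed solution at time $t_0$, use \eqref{D} with $h=\varepsilon\int fJ^{1-\lambda}dx$ and $\ell=q(t_0,a)-q(t_0,x_1)$. By continuous dependence, $D(u(t_0))\ge c\varepsilon R(t_0)^{\lambda-1}$ for small $\varepsilon$. Theorem \ref{main}, applied from time $t_0$, gives
\[
\limsup_{\varepsilon\downarrow0}\varepsilon^{1/\lambda}T\le CR(t_0)^{-1+1/\lambda}.
\]
Letting $t_0\to\infty$ proves the claim.
\end{remark}

\section{Blow-up rate}

The rates $-2$ for $\mu$CH and $-1$ for $\mu$DP were found in \cite[Theorems 4.1 and 4.2]{FLQ} from the Riccati equation for the slope. For other $\lambda$ that equation contains the nonconserved quantity $\int_\Sb u_x^2\,dx$. We use \eqref{gx} instead.

\begin{theorem}\label{rate}
Let $\lambda>1$ and $u_0\in H^s(\Sb)$, $s>3/2$. If $T<\infty$, then
\[
\lim_{t\uparrow T}(T-t)\min_{x\in\Sb}u_x(t,x)=-\frac2{\lambda-1},\qquad\lim_{t\uparrow T}(T-t)\max_{x\in\Sb}u_x(t,x)=0 .
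\]
\end{theorem}

\begin{proof}
We work on $[T/2,T)$, with constants depending on the solution. Since $Z$ is bounded and $Z\ge Z_T\not\equiv0$, \eqref{zeta} gives $\zeta\asymp1$. Hence $J\asymp Z^{1/\gamma}$, so $J$ and $\sigma$ are bounded. Also
\begin{equation}\label{rho}
\rho(t,x)=\frac{\zeta(t,x)}{Z_T(x)+\int_t^T\zeta(t',x)\,dt'}\le\frac C{T-t}.
\end{equation}
Let $t\uparrow T$. If $x\notin\Sigma$, then $(T-t)\rho\to0$. If $x\in\Sigma$, then $J\to0$ and $\tau\to\infty$, so $\sigma-K\to0$ by the second formula in \eqref{K}. By \eqref{gx} and dominated convergence,
\[
(T-t)\int_\Sb\big(|g_x|+\rho J\big)\,dx\to0 .
\]
We have $\int_\Sb J\,dx=1$ and $\int_\Sb wJ\,dx=0$, so $\int_\Sb gJ\,dx=\int_\Sb\rho J\,dx$. It follows that
\begin{equation}\label{gsmall}
(T-t)\|g(t)\|_{L^\infty}\to0 .
\end{equation}

Fix $\varepsilon\in(0,1)$. By \eqref{g} and \eqref{gsmall}, $|(\log\zeta)_t|\le\varepsilon/(T-t)$ for $t$ near $T$. For $t\le t'<T$ this gives
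\[
\Big(\frac{T-t'}{T-t}\Big)^{\varepsilon}\le\frac{\zeta(t',x)}{\zeta(t,x)}\le\Big(\frac{T-t'}{T-t}\Big)^{-\varepsilon}.
\]
Integrate in $t'$ and use \eqref{rho}. We find that $(T-t)\rho\le1+\varepsilon$ on $\Sb$, and that $(T-t)\rho\ge1-\varepsilon$ on the nonempty set $\Sigma$. Hence $(T-t)\max_x\rho\to1$.

Since $\gamma u_x(t,q)=g-\rho$, the first limit now follows from \eqref{gsmall}. The second follows from $0\le\gamma\max_xu_x\le\|g\|_{L^\infty}$.
\end{proof}

\end{document}
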